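\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\M}{\mathscr{M}}
\newcommand{\D}{\mathcal{D}}

\title[Density points and maximal noncompactness]{Density points and maximal noncompactness of limiting Sobolev embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lang, Mihula and Pick that the limiting Sobolev embeddings into Lorentz--Zygmund spaces of Brezis--Wainger type, including the weak one, are maximally noncompact.

Given a finite cover by balls, we concentrate a test function at a density point of a set on which all the centers are bounded. This yields a pointwise estimate of rearrangements, and the theorem follows by monotone convergence. The same argument serves for all the target spaces, and it replaces both of the general methods on which the original proof rests.
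\end{abstract}

\maketitle

\section{Introduction}

Measures of noncompactness, which go back to Kuratowski~\cite{Kur}, tell us how far a mapping is from being compact. The \emph{ball measure of noncompactness} $\beta(T)$ of a bounded operator $T\colon X\to Y$ between quasinormed spaces is the infimum of those $\varrho>0$ for which
\begin{equation*}
T(B_X)\subseteq\bigcup_{j=1}^m(g_j+\varrho B_Y)
\end{equation*}
for some $m\in\N$ and $g_1,\dots,g_m\in Y$. Here $B_X$ and $B_Y$ are the closed unit balls. A single ball centered at the origin shows that $\beta(T)\le\|T\|$. Following~\cite{LMOP}, one calls $T$ \emph{maximally noncompact} when equality holds. The property may be lost on passing to an equivalent quasinorm, so a proof of it cannot afford any multiplicative constant.

Sharp Sobolev embeddings are the basic examples. For a bounded domain $\Omega\subseteq\rn$ and $1\le p<n$, the nonlimiting embedding
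\begin{equation*}
V^{1,p}_0(\Omega)\hookrightarrow L^{\frac{np}{n-p},r}(\Omega),\quad r\in[p,\infty],
\end{equation*}
is maximally noncompact. This is due to Hencl~\cite{Hen} for the Lebesgue target, to Bouchala~\cite{Bou} for all finite $r$, and to Lang, Musil, Ol\v s\'ak and Pick~\cite{LMOP} for $r=\infty$. In the limiting case $p=n$, the embedding into an exponential Orlicz space was studied in~\cite{Hen}. Its counterpart in the Lorentz--Zygmund scale (see~\cite{BW,Han}) is
\begin{equation}\label{E:limiting}
V^{1,n}_0(\Omega)\hookrightarrow L^{\infty,q,-1+\frac1n-\frac1q}(\Omega),\quad q\in[n,\infty].
\end{equation}
Lang, Mihula and Pick \cite[Theorem~4.1]{LMP} proved that \eqref{E:limiting} is maximally noncompact for every $n\ge2$, every $q\in[n,\infty]$ and every domain $\Omega$ of finite measure.

Their proof first produces almost extremal functions whose supports shrink to a point. It then has to show that finitely many centers cannot approximate all such functions, and here it splits in two. For $q<\infty$, it uses an abstract theorem about quasi-K\"othe spaces whose quasinorm is absolutely continuous and uniformly separating, a criterion for the uniform separation of Lambda quasinorms, and a verification of this criterion for logarithmic weights \cite[Section~3]{LMP}. Uniform separation compensates for the missing triangle inequality. For $q=\infty$, the quasinorm is not absolutely continuous, and the proof appeals to the work of Mal\'y, Mihula, Musil and Pick on Marcinkiewicz spaces \cite[Section~3]{MMMP}. There one takes many test functions that are large on disjoint sets, bounds the quasinorms of the centers, and applies the pigeonhole principle.

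In this paper, we prove the full theorem with neither of these methods, by choosing the point of concentration \emph{after} the centers $g_1,\dots,g_m$ are given. The centers are bounded by some constant $K$ on a set of positive measure, and this set fills more than half of every small ball around a density point. Hence subtracting $g_j$ from a radially nonincreasing function concentrated at that point costs at most $K$ in height and a factor of two in the measure of the level sets. The factor of two is recovered by a homothety, which does not change the $L^n$ norm of the gradient. The constant $K$ becomes negligible as the function concentrates. Since the estimate is pointwise, it needs no substitute for the triangle inequality and does not distinguish finite $q$ from infinite.

The test functions are not new. They are those of~\cite{LMP}, translated and enlarged, and with the cutoff omitted. The logarithmic variable in which we write them comes from Moser~\cite{Mos}, and the corresponding dilations appear, for example, in \cite{AOT,CRT}. The idea of testing where all the centers are small has been used for sequence spaces, in the introductory example of~\cite{LMOP} and by Kneselov\'a \cite[Theorem~2.3]{Kne}. Our contribution is the use of a density point and the resulting estimate, Theorem~\ref{T:general}. The maximal noncompactness of \eqref{E:limiting} is derived from it in Theorem~\ref{T:main}. Beyond elementary real analysis, we use only the Lebesgue density theorem and, as does~\cite{LMP}, the P\'olya--Szeg\H o inequality.

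\section{Preliminaries}

Throughout, $n\ge2$ and $\Omega\subseteq\rn$ is a domain of finite Lebesgue measure $|\Omega|$. We write $\omega_n$ for the measure of the unit ball, $a_+=\max\{a,0\}$, and $1/\infty=0$. The set of measurable, a.e.\ finite functions on $\Omega$ is denoted by $\M_0(\Omega)$.

The \emph{Lebesgue density theorem} states that almost every point $x_0$ of a measurable set $E\subseteq\rn$ is a \emph{density point} of $E$. This means that $|E\cap B|/|B|\to1$ as the radius of the ball $B$ centered at $x_0$ tends to zero.

The \emph{nonincreasing rearrangement} of a measurable function $f$ on $\Omega$ is
\begin{equation*}
f^*(t)=\inf\big\{\lambda>0:|\{x\in\Omega:|f(x)|>\lambda\}|\le t\big\},\quad t\in(0,\infty).
\end{equation*}
Directly from the definition, $f^*=0$ on $[|\Omega|,\infty)$, and
\begin{equation}\label{E:level}
f^*(t)\ge a_+\quad\text{whenever $|f|\ge a$ on a set of measure greater than $t$.}
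\end{equation}

The \emph{Lorentz--Zygmund space} $L^{\infty,q,\alpha}(\Omega)$ consists of the measurable functions for which
\begin{equation}\label{E:LZ}
\|f\|_{L^{\infty,q,\alpha}(\Omega)}=\Big\|t^{-\frac1q}\Big(\log\frac{2|\Omega|}{t}\Big)^{\alpha}f^*(t)\Big\|_{L^q(0,|\Omega|)}
\end{equation}
is finite. It is contained in $\M_0(\Omega)$. The \emph{Sobolev space} $V^{1,n}_0(\Omega)$ consists of the functions $u$ on $\Omega$ whose extension by zero is weakly differentiable on $\rn$ and for which the norm $\|\,|\nabla u|\,\|_{L^n(\Omega)}$ is finite. Both functionals are exactly those of~\cite{LMP}.

For a locally absolutely continuous function $\varphi$ on $(0,\infty)$, set
\begin{equation*}
\D(\varphi)=n^n\omega_n\int_0^\infty|t\varphi'(t)|^n\,\frac{\mathrm{d}t}{t}.
\end{equation*}
If $\varphi$ vanishes near infinity and $\D(\varphi)<\infty$, then, for all $x_0\in\rn$ and $c>0$, the function $v(x)=\varphi(c|x-x_0|^n)$ is weakly differentiable on $\rn$ and
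\begin{equation}\label{E:radial}
\int_{\rn}|\nabla v|^n\dd x=\D(\varphi),\quad\text{independently of $c$.}
\end{equation}
Indeed, with $r=|x-x_0|>0$ and $t=cr^n$, we have $|\nabla v|=n|t\varphi'(t)|/r$ a.e.\ and $\mathrm{d}t/t=n\dd r/r$, so that \eqref{E:radial} is integration in polar coordinates. The singularity at $x_0$ is removable: H\"older's inequality gives $v=O(\log\frac1r)$ as $r\to0^+$, and so the boundary terms on small spheres around $x_0$ tend to zero in integration by parts.

Finally, the \emph{P\'olya--Szeg\H o inequality} (see \cite[Chapter~15]{Leo} or \cite[Lemma~4.1]{CP}) states that, for every $u\in V^{1,n}_0(\Omega)$, the function $u^*$ is locally absolutely continuous on $(0,\infty)$ and
\begin{equation}\label{E:PS}
\D(u^*)\le\int_\Omega|\nabla u|^n\dd x.
\end{equation}

\section{General theorem on concentration at a density point}

The following estimate involves no function space. It is all that we need to know about the centers of a cover.

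\begin{theorem}\label{T:general}
Let $g_1,\dots,g_m\in\M_0(\Omega)$. There are $x_0\in\Omega$ and $K,\delta\in(0,\infty)$ with the following property. If $\varphi\colon(0,\infty)\to[0,\infty)$ is nonincreasing and vanishes on $[\delta,\infty)$, then the function
\begin{equation}\label{E:v}
v(x)=\varphi\big(\tfrac12\omega_n|x-x_0|^n\big),\quad x\in\rn\setminus\{x_0\},
\end{equation}
vanishes outside $\Omega$ and satisfies
\begin{equation}\label{E:key}
(v-g_j)^*(t)\ge(\varphi(t)-K)_+\quad\text{for all $t>0$ and $j=1,\dots,m$.}
\end{equation}
\end{theorem}

\begin{proof}
Take $K$ so large that the set
\begin{equation*}
E=\{x\in\Omega:|g_j(x)|\le K\text{ for }j=1,\dots,m\}
\end{equation*}
has positive measure, and let $x_0\in E$ be a density point of $E$. Denote by $B(t)$ the ball centered at $x_0$ of measure $2t$. There is $\delta>0$ such that
\begin{equation*}
B(t)\subseteq\Omega\quad\text{and}\quad|E\cap B(t)|>t\quad\text{for every $t\in(0,\delta]$.}
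\end{equation*}
The function $v$ vanishes outside $B(\delta)$, and \eqref{E:key} is trivial for $t\ge\delta$. Let $t<\delta$. Since $\varphi$ is nonincreasing, $v\ge\varphi(t)$ a.e.\ in $B(t)$. Hence $|v-g_j|\ge\varphi(t)-K$ a.e.\ in $E\cap B(t)$, and \eqref{E:key} follows from \eqref{E:level}.
\end{proof}

\section{Maximal noncompactness of embeddings of Brezis--Wainger type}

We can now prove the theorem of Lang, Mihula and Pick.

\begin{theorem}\label{T:main}
Let $n\ge2$, let $\Omega\subseteq\rn$ be a domain of finite measure, and let $q\in[n,\infty]$ and $\alpha=-1+\frac1n-\frac1q$. Then the embedding
\begin{equation*}
I\colon V^{1,n}_0(\Omega)\to L^{\infty,q,\alpha}(\Omega)
\end{equation*}
is maximally noncompact.
\end{theorem}

\begin{proof}
Write $X=V^{1,n}_0(\Omega)$, $Y=L^{\infty,q,\alpha}(\Omega)$ and $\gamma=1-\frac1n$. For $k\in\N$, we shall use the substitution
\begin{equation}\label{E:subst}
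t=2|\Omega|e^{-ks},\qquad\frac{\mathrm{d}t}{t}=-k\dd s.
\end{equation}
Since $\alpha+\frac1q=-\gamma$ and $f^*=0$ on $[|\Omega|,\infty)$, it turns \eqref{E:LZ} into
\begin{equation}\label{E:norm}
\|f\|_Y=\big\|s^\alpha k^{-\gamma}f^*(2|\Omega|e^{-ks})\big\|_{L^q(0,\infty)}\quad\text{for every $k\in\N$.}
\end{equation}

Suppose that $B_X\subseteq\bigcup_{j=1}^m(g_j+\varrho B_Y)$, where $g_1,\dots,g_m\in Y$, and let $x_0$, $K$, $\delta$ be given by Theorem~\ref{T:general}. Fix $u\in B_X$. It suffices to show that $\|u\|_Y\le\varrho$, for then $\|I\|\le\varrho$ for every such cover, and hence $\|I\|\le\beta(I)$.

Define functions $h$ on $\R$ and $\varphi_k$ on $(0,\infty)$ by
\begin{equation*}
h(s)=u^*(2|\Omega|e^{-s})\quad\text{and}\quad\varphi_k(2|\Omega|e^{-ks})=k^\gamma h(s),\quad s\in\R.
\end{equation*}
Each $\varphi_k$ is nonnegative, nonincreasing and locally absolutely continuous. It vanishes on $[2^{1-k}|\Omega|,\infty)$, because $h(s)=0$ for $s\le\log2$. Under \eqref{E:subst}, we have $|t\varphi_k'(t)|^n=h'(s)^n/k$ a.e., and so
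\begin{equation}\label{E:energy}
\D(\varphi_k)=n^n\omega_n\int_0^\infty h'(s)^n\dd s=\D(\varphi_1)=\D(u^*)\le1
\end{equation}
by \eqref{E:PS}.

Let $k$ be so large that $2^{1-k}|\Omega|\le\delta$, and let $v_k$ be the function \eqref{E:v} with $\varphi=\varphi_k$. It vanishes outside $\Omega$, so $v_k\in B_X$ by \eqref{E:radial} and \eqref{E:energy}. Thus $v_k$ lies in one of the balls of the cover, and \eqref{E:norm} together with \eqref{E:key} gives
\begin{equation*}
\varrho\ge\min_{1\le j\le m}\|v_k-g_j\|_Y\ge\big\|s^\alpha\big(h(s)-Kk^{-\gamma}\big)_+\big\|_{L^q(0,\infty)}.
\end{equation*}
As $k\to\infty$, we have $(h-Kk^{-\gamma})_+\nearrow h$. By monotone convergence, which holds for the $L^\infty$ norm as well, and by \eqref{E:norm} with $k=1$,
\begin{equation*}
\varrho\ge\|s^\alpha h(s)\|_{L^q(0,\infty)}=\|u\|_Y.\qedhere
\end{equation*}
\end{proof}

\begin{remarks}\
\begin{enumerate}[1.]
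\item The boundedness of $I$, which is classical and implicit in the statement, can also be read off from \eqref{E:norm} and \eqref{E:energy}. The inequalities of H\"older and Hardy give
\begin{equation*}
\|s^{-\gamma}h(s)\|_{L^\infty}\le\|h'\|_{L^n}\quad\text{and}\quad\|h(s)/s\|_{L^n}\le\tfrac{n}{n-1}\|h'\|_{L^n},
\end{equation*}
all norms being taken over $(0,\infty)$. These are the cases $q=\infty$ and $q=n$. The others follow from the identity $(s^\alpha h)^q=(s^{-\gamma}h)^{q-n}(h/s)^n$.

\item For $q=\infty$, it is essential that $x_0$ depends on the cover. Fix a ball $B\subseteq\Omega$ with center $x_0$, and put
\begin{equation*}
G(x)=\|I\|\Big(\log\frac{2|\Omega|}{\omega_n|x-x_0|^n}\Big)^{\gamma}\quad\text{for $x\in B\setminus\{x_0\}$}
\end{equation*}
and $G=0$ elsewhere, so that $\|G\|_Y=\|I\|$. Let $v\in B_X$ be nonnegative, supported in $B$ and radially nonincreasing about $x_0$. Then $v(x)=v^*(\omega_n|x-x_0|^n)\le G(x)$ a.e., whence $|v-G/2|\le G/2$ a.e. All such functions therefore lie in a single ball of $Y$ of radius $\|I\|/2$.
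\end{enumerate}
\end{remarks}

\end{document}
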